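\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\trans}{^{\top}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bzero}{{\bf 0}}

\begin{document}
\title{Diagonal completions and the minimum number of distinct eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose off-diagonal pattern is the graph $G$. Barrett, Fallat, Hall, Hogben, Lin, and Shader introduced the Strong Spectral Property and the Strong Multiplicity Property, and used them to determine the graphs with $q(G)\ge |G|-1$. A short, self-contained proof of this characterization is given that uses neither property and needs no computer verification. Two multiple eigenvalues are obtained by solving two separate nullity problems in which only the diagonal varies. Independently, the supergraph theorems for both strong properties are derived from one minimization, without the implicit function theorem.
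\end{abstract}

\section{Introduction}\label{sintro}

An inverse eigenvalue problem asks for a matrix of a specified structure with specified spectral behavior. When the structure is given by a graph, a natural first question is how far the eigenvalues can be made to coincide. This paper concerns the graphs that allow at most one coincidence.

Throughout, matrices are real and graphs are finite and simple. For a graph $G$ on the vertices $1,\dots,n$, let $\mptn(G)$ be the set of symmetric $n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. We call $G$ the \emph{graph of} each such matrix, and write $|G|=n$. The number of distinct eigenvalues of $A$ is $q(A)$, and
\[
q(G)=\min\{q(A): A\in\mptn(G)\}.
\]
An eigenvalue is \emph{multiple} if its multiplicity is at least two. Thus $q(G)\le n-2$ as soon as some matrix in $\mptn(G)$ has nullity at least three or has two multiple eigenvalues. The adjacency and Laplacian matrices of $G$ are denoted by $W(G)$ and $L(G)$. Recall that the null space of $L(G)$ consists of the vectors that are constant on each component of $G$.

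Ahmadi et al.\ \cite{AACFMN13} studied $q(G)$ and asked which graphs have $q(G)=|G|-1$. Barrett et al.\ answered the question in \cite[Theorem 51]{BFHHLS}, the culminating result of that paper. They first introduce the Strong Spectral Property (SSP) and the Strong Multiplicity Property (SMP), and show by transversality that a matrix with either property can be transferred to any supergraph. They then forbid a list of subgraphs. This requires a theorem on direct sums, the SMP for a matrix on each cycle, and the SSP for four special matrices, for which a computer worksheet is cited. The proof also invokes the Parter--Wiener theorem and Fiedler's characterization of paths \cite{Fied}. The method was later extended to minors \cite{IEPG2}, and its analytic part was shortened by means of the inverse function theorem \cite{FHLS}. We know of no earlier proof of the characterization that avoids the strong properties.

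Here we prove the characterization directly, using none of these results. Section \ref{sbasic} shows that two multiple eigenvalues can be arranged one at a time, and gives three elementary constructions. Section \ref{shigh} deduces the characterization (Theorem \ref{thm:main}). Section \ref{sstrong}, which is independent of the others, gives an elementary proof of the two supergraph theorems of \cite{BFHHLS}.

\section{Motivation and basic constructions}\label{sbasic}

A matrix with two multiple eigenvalues yields, by shifting, two matrices of nullity at least two whose difference is a positive multiple of $I$. Section \ref{sspencil} shows that any positive definite diagonal difference serves equally well, so a system of equations is replaced by a system of inequalities. We satisfy these mostly by signs alone: Section \ref{sscycle} produces positive diagonals, and Section \ref{sslap} produces nonpositive ones.

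\subsection{Diagonal completions}\label{sspencil}

\begin{defn}
A \emph{completion} of a symmetric matrix $B$ is a matrix that agrees with $B$ off the diagonal.
\end{defn}

The next lemma is the classical reduction of a definite pencil to an ordinary eigenvalue problem (see \cite[Section 7.6]{HJ13}). For a diagonal pencil, this reduction preserves the graph.

\begin{lem}\label{lem:pencil}
Suppose $B\in\mptn(G)$ has completions $A$ and $A'$, each of nullity at least two, with $a_{uu}<a'_{uu}$ for every vertex $u$. Then $q(G)\le |G|-2$.
\end{lem}

\begin{proof}
The matrix $D=(A'-A)^{-1/2}$ is diagonal and invertible, so $DAD\in\mptn(G)$. Both $DAD$ and $DAD+I=DA'D$ have nullity at least two. Hence $0$ and $-1$ are multiple eigenvalues of $DAD$.
\end{proof}

\subsection{Completions with positive diagonal}\label{sscycle}

An edge in the graph of a symmetric matrix $B$ is \emph{positive} or \emph{negative} according to the sign of its entry.

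\begin{defn}
A cycle in the graph of $B$ is \emph{frustrated} if it has an odd number of positive edges.
\end{defn}

Arav, Hall, Li, and van der Holst \cite{AHLH} showed, using the Strong Arnold Property, that a sign pattern with such a cycle allows a positive semidefinite matrix of nullity at least two. We need to keep the off-diagonal entries themselves, and not only their signs. Gaussian elimination accomplishes this.

\begin{lem}\label{lem:cycle}
If a symmetric matrix $B$ has a frustrated cycle, then $B$ has a completion with positive diagonal and nullity at least two.
\end{lem}

\begin{proof}
We use induction on the order $n$ of $B$. If $n=3$, then $p=b_{12}b_{13}b_{23}>0$, and $\bx\bx\trans$ is a suitable completion, where $\bx=\sqrt p\,(1/b_{23},\,1/b_{13},\,1/b_{12})\trans$.

Let $n\ge4$, and let $C$ be a shortest frustrated cycle. It has no chord, since a chord would split it into two shorter cycles, one of them frustrated. Label the vertices so that $n$ is not on $C$, unless $C$ contains every vertex. Write
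\[
B=\begin{pmatrix}B_0&\bb\\ \bb\trans&\beta\end{pmatrix}
\qquad\text{and}\qquad B_1=B_0-\epsilon\,\bb\bb\trans,
\]
where $\epsilon>0$ is so small that each nonzero entry of $B_0$ keeps its sign in $B_1$.

We claim that $B_1$ has a frustrated cycle. If $n$ is not on $C$, then $C$ is one. Otherwise $C$ has length at least four, so the neighbors $i$ and $j$ of $n$ on $C$ are not adjacent in the graph of $B$. The $(i,j)$-entry of $B_1$ is then $-\epsilon b_{in}b_{jn}\ne0$, which is positive if and only if exactly one of $b_{in}$ and $b_{jn}$ is positive. Replacing the path $i,n,j$ in $C$ by the edge $ij$ therefore gives a frustrated cycle of $B_1$.

By induction, $B_1$ has a completion $A_1$ with positive diagonal and rank at most $n-3$. Then
\[
\begin{pmatrix}A_1+\epsilon\,\bb\bb\trans&\bb\\ \bb\trans&1/\epsilon\end{pmatrix}
=\begin{pmatrix}A_1&\bzero\\ \bzero\trans&0\end{pmatrix}
+\epsilon\begin{pmatrix}\bb\\ 1/\epsilon\end{pmatrix}\begin{pmatrix}\bb\\ 1/\epsilon\end{pmatrix}\trans
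\]
is a completion of $B$ with positive diagonal and rank at most $n-2$.
\end{proof}

\subsection{Completions with nonpositive diagonal}\label{sslap}

The remaining two constructions are explicit. The first uses the familiar device of making every branch at a vertex singular, as in the work of Parter \cite{Parter}.

\begin{lem}\label{lem:cut}
Let $G$ be connected, and let $v$ be a vertex such that $G-v$ has $c$ components. Then $W(G)$ has a completion $N_v$ of nullity at least $c-1$ whose diagonal is nonpositive and vanishes only at leaves adjacent to $v$.
\end{lem}

\begin{proof}
Take the $(v,v)$-entry to be $-1$, and the $(u,u)$-entry to be $-\deg_{G-v}(u)$ for $u\ne v$. Deleting row and column $v$ from $N_v$ leaves $-L(G-v)$, which has nullity $c$. A null vector of $L(G-v)$, extended by $0$ at $v$, is a null vector of $N_v$ provided it satisfies the one linear equation given by row $v$.
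\end{proof}

\begin{lem}\label{lem:uni}
Let $G$ be connected with exactly one cycle $C$. Unless $C$ is a triangle with a vertex of degree two in $G$, the matrix $W(G)$ has a completion with nonpositive diagonal and nullity at least two.
\end{lem}

\begin{proof}
Let $1,\dots,\ell$ be the vertices of $C$ in cyclic order, and put $\theta=2\cos(2\pi/\ell)$. Let $F$ be the forest obtained from $G$ by deleting the edges of $C$. Each component of $F$ contains exactly one vertex of $C$. Consider the completion
\[
R=\begin{pmatrix}W(C)-\theta I&O\\ O&O\end{pmatrix}-L(F)
\]
of $W(G)$. The vectors $(\cos(2\pi j/\ell))_{j=1}^{\ell}$ and $(\sin(2\pi j/\ell))_{j=1}^{\ell}$ are independent null vectors of $W(C)-\theta I$. Extended to be constant on each component of $F$, they become null vectors of $R$.

The $(u,u)$-entry of $R$ is $-\theta-\deg_F(u)$ on $C$ and $-\deg_F(u)$ elsewhere. If $\ell\ge4$, then $\theta\ge0$. If $\ell=3$, then $\theta=-1$, and by hypothesis $\deg_F(u)\ge1$ on $C$. In both cases the diagonal is nonpositive.
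\end{proof}

We recover in passing the main direction of Fiedler's theorem \cite{Fied}.

\begin{cor}\label{cor:fiedler}
If $H$ is connected and is not a path, then some matrix in $\mptn(H)$ has nullity at least two.
\end{cor}

\begin{proof}
If $H$ has a cycle, choose signs that frustrate it and apply Lemma \ref{lem:cycle}. Otherwise $H$ is a tree with a vertex of degree at least three, and Lemma \ref{lem:cut} applies.
\end{proof}

\begin{ex}
Let $G$ be the triangle on $1,2,3$ with leaves $4$ and $5$ attached to vertex $3$. This is the campstool, one of the four special graphs of \cite{BFHHLS}. Lemma \ref{lem:cut} with $v=3$ completes $W(G)$ with the diagonal $(-1,-1,-1,0,0)$. Lemma \ref{lem:cycle} with $\epsilon=1$ completes it with the diagonal $(1,1,3,1,1)$. Hence $q(G)\le3$ by Lemma \ref{lem:pencil}.
\end{ex}

\section{Application to graphs with many distinct eigenvalues}\label{shigh}

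We can now prove the characterization of Barrett et al.\ \cite[Theorem 51]{BFHHLS}. The easy direction is the unique shortest path argument of \cite[Theorem 3.2]{AACFMN13}, which we include.

\begin{thm}\label{thm:main}
The graphs $G$ with $q(G)\ge|G|-1$ are precisely the following:
\begin{enumerate}
\item[\rm(a)] paths;
\item[\rm(b)] disjoint unions of a path and a single vertex;
\item[\rm(c)] graphs obtained from a path by attaching one leaf at an interior vertex;
\item[\rm(d)] graphs obtained from a path by adding one edge between two vertices at distance two.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=|G|$. First let $G$ be a listed graph, and let $A\in\mptn(G)$. We may assume $n\ge3$. Then $G$ has vertices $x$ and $y$ joined by a unique shortest path of length $n-2$. The $(x,y)$-entry of $A^j$ is zero for $j<n-2$, and for $j=n-2$ it is the nonzero product of the entries on that path. So the minimal polynomial of $A$ has degree at least $n-1$, that is, $q(A)\ge n-1$.

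Conversely, assume $q(G)\ge n-1$. In particular, every matrix in $\mptn(G)$ has nullity at most two.

\medskip\noindent
\emph{Case 1: $G$ is disconnected.} Since $L(G)$ has nullity at most two, $G$ has two components. If each had an edge, then dividing each block of $L(G)$ by its largest eigenvalue would make both $0$ and $1$ multiple eigenvalues. So $G$ consists of a connected graph $H$ and an isolated vertex. If $H$ were not a path, then the direct sum of $[0]$ and the matrix of Corollary \ref{cor:fiedler} would have nullity at least three. Thus $G$ is of type (b).

\medskip\noindent
\emph{Case 2: $G$ has a cycle of even length, or has two distinct cycles.} There is a matrix $B\in\mptn(G)$ such that $B$ and $-B$ each have a frustrated cycle. Indeed, on a cycle of even length, make exactly one edge negative. Given distinct cycles $C$ and $C'$, each has an edge that is not on the other. Choose the signs of these two edges so that $C$ has an odd number of positive edges and $C'$ has an odd number of negative edges.

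Applying Lemma \ref{lem:cycle} to $B$ and to $-B$ gives two completions of $B$ of nullity at least two, one with positive diagonal and one with negative diagonal. This contradicts Lemma \ref{lem:pencil}, so this case does not occur.

\medskip\noindent
\emph{Case 3: $G$ is connected and has exactly one cycle $C$, of odd length.} The cycle $C$ is frustrated in $W(G)$. By Lemmas \ref{lem:cycle} and \ref{lem:pencil}, no completion of $W(G)$ with nonpositive diagonal has nullity at least two. By Lemma \ref{lem:uni}, $C$ is a triangle $xyz$ with $\deg(z)=2$. By Lemma \ref{lem:cut}, deleting any vertex leaves at most two components. Hence the vertices off $C$ have degree at most two, and $x$ and $y$ have degree at most three. Deleting the edge $xy$ therefore leaves a path, in which $x$ and $y$ are at distance two. Thus $G$ is of type (d).

\medskip\noindent
\emph{Case 4: $G$ is a tree.} By Lemma \ref{lem:cut}, every degree is at most three. If no vertex has degree three, then $G$ is of type (a). Otherwise let $v$ and $w$ be any vertices of degree three, possibly equal. Let $\Sigma$ be the diagonal matrix with entries $1$ on one class of the bipartition of $G$ and $-1$ on the other, so that $\Sigma W(G)\Sigma=-W(G)$. Then
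\[
A=N_v\qquad\text{and}\qquad A'=-\Sigma N_w\Sigma
\]
are completions of $W(G)$ of nullity at least two, and $a_{uu}\le0\le a'_{uu}$ for all $u$. By Lemma \ref{lem:pencil}, some vertex $u$ has $a_{uu}=a'_{uu}=0$. This $u$ is a leaf adjacent to both $v$ and $w$, so $v=w$. Hence $G$ has only one vertex of degree three, and that vertex is adjacent to a leaf. Thus $G$ is of type (c).
\end{proof}

\section{The supergraph theorems for the strong properties}\label{sstrong}

Theorem \ref{thm:main} no longer depends on the supergraph theorems \cite[Theorems 10 and 20]{BFHHLS}, but they have many other uses, and we prove them as well. The inverse function theorem already gives short proofs of results of this kind \cite{FHLS}. The argument below is of similar length, but needs only compactness and differentiation along curves. It adapts a standard penalization from variational analysis, based on Ekeland's principle \cite{Ekeland, Ioffe}. The curves are those used in \cite{FHLS}.

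Write $\circ$ for the entrywise product, $[A,X]=AX-XA$, $\langle X,Y\rangle=\tr(X\trans Y)$, and $\|X\|^2=\langle X,X\rangle$. The \emph{ordered multiplicity list} of a symmetric matrix records the multiplicities of its distinct eigenvalues, taken in increasing order.

\begin{defn}[\cite{BFHHLS}]
A symmetric $n\times n$ matrix $A$ has the \emph{SSP} if no nonzero symmetric $X$ satisfies $A\circ X=I\circ X=[A,X]=O$. It has the \emph{SMP} if no nonzero symmetric $X$ satisfies these equations together with $\tr(A^jX)=0$ for $0\le j<n$.
\end{defn}

\begin{thm}\label{thm:super}
Let $G$ be a spanning subgraph of $\widetilde G$, and let $A\in\mptn(G)$ have the SSP (respectively, the SMP). Then some matrix in $\mptn(\widetilde G)$ has the SSP and the spectrum of $A$ (respectively, the SMP and the ordered multiplicity list of $A$).
\end{thm}

\begin{proof}
For the SSP, let $\Mc$ be the set of symmetric matrices cospectral with $A$, and let the \emph{directions at $B$} be the matrices $[B,K]$ with $K$ skew-symmetric. For the SMP, let $\Mc$ be the set of symmetric $B$ with $q(B)\le q(A)$, and admit also the directions $B^j$ for $0\le j<n$. In both cases $\Mc$ is closed. Each direction at $B\in\Mc$ is the velocity at $t=0$ of a curve in $\Mc$, namely $e^{-tK}Be^{tK}$ or $B+tB^j$. For symmetric $X$, the matrix $[B,X]$ is skew-symmetric and $\langle X,[B,K]\rangle=\langle[B,X],K\rangle$. So $B$ has the strong property in question if and only if no nonzero symmetric $X$ with $B\circ X=I\circ X=O$ is orthogonal to all directions at $B$.

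Let $\Xc$ be the space of symmetric matrices that vanish on the diagonal and on the edges of $G$, and let $\pi$ be the orthogonal projection onto $\Xc$. Put $T=W(\widetilde G)-W(G)\in\Xc$. For each positive integer $k$, choose $B_k\in\Mc$ minimizing
\[
f_k(B)=\|\pi(B)-T/k^2\|+\|B-A\|/k .
\]
The minimum exists because $\Mc$ is closed and $f_k(B)\to\infty$ as $\|B\|\to\infty$. From $f_k(B_k)\le f_k(A)=\|T\|/k^2$ we get $\|B_k-A\|\le\|T\|/k$. Hence for large $k$, the entries of $B_k$ on the edges of $G$ are nonzero. Also $B_k$ then has the ordered multiplicity list of $A$, because the gaps between consecutive distinct eigenvalues of $A$ persist and $q(B_k)\le q(A)$.

Suppose that no $B_k$ has the required properties. We claim that for each large $k$ there is $X_k\in\Xc$ with $\|X_k\|=1$ and
\begin{equation}\label{eq:almost}
|\langle X_k,V\rangle|\le\|V\|/k\qquad\text{for every direction $V$ at $B_k$.}
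\end{equation}
Let $Y=\pi(B_k)-T/k^2$. If $Y=O$, then $B_k\in\mptn(\widetilde G)$, so $B_k$ must lack the strong property. A matrix of norm one witnessing this lies in $\Xc$ and makes the left side of \eqref{eq:almost} zero. If $Y\ne O$, take $X_k=Y/\|Y\|$. Along the curve $B(t)$ through $B_k$ with velocity $V$,
\[
0\le f_k(B(t))-f_k(B_k)\le t\langle X_k,V\rangle+|t|\,\|V\|/k+o(|t|),
\]
and letting $t\to0$ from both sides gives \eqref{eq:almost}.

A subsequence of the $X_k$ converges to a nonzero $X\in\Xc$. Passing to the limit in \eqref{eq:almost}, with $K$ or $j$ fixed, shows that $X$ is orthogonal to every direction at $A$. This contradicts the strong property of $A$.
\end{proof}

\section{Conclusions}

The characterization of the graphs with $q(G)\ge|G|-1$ follows from a diagonal congruence, one induction, and two constructions with Laplacian matrices. Each construction is carried out on $G$ itself, so nothing has to be transferred from a subgraph. We do not claim that the resulting matrices have the SSP or the SMP, and the bounds in \cite{BFHHLS} for matrices with those properties are a separate matter.

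The proof of Lemma \ref{lem:pencil} works for any two nullities: completions of positive nullities $m$ and $m'$ with strictly ordered diagonals give $q(G)\le|G|-m-m'+2$. This may be useful in studying the graphs with $q(G)=|G|-2$.

\end{document}
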